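\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\h}{\mathbf h}
\newcommand{\kk}{\mathbf k}
\newcommand{\K}{\mathbf K}
\newcommand{\e}{\mathbf e}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\CD}{\mathbf C_{\D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}

\begin{center}
{\bf\large Unitary processes with independent and stationary increments,\\ inside and outside Fock space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
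\end{center}

\begin{abstract}
Sahu and Sinha showed that a weakly continuous Gaussian unitary process with stationary independent increments is a Hudson-Parthasarathy flow if its generators satisfy several domain conditions. We replace these by necessary and sufficient conditions, with or without the Gaussian hypothesis, and prove that a domain condition cannot be avoided. In fact, once a trivial summand is added to the initial space, every formally unitary Hudson-Parthasarathy equation without conservation terms is realized by a Gaussian unitary process. When the equation explodes, the noise of such a process is never Fock space.
\end{abstract}

\section{Introduction}

For a finite dimensional initial space $\h$, Sch\"urmann \cite{Sch} identified the weakly continuous unitary processes with stationary independent increments. Up to unitary equivalence they are the solutions of the Hudson-Parthasarathy (HP) equations \cite{HP}
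\begin{equation}\label{hp}
dV_t=V_t\big(G\,dt+L\,dA^\dagger-L^*W\,dA+(W-1)\,d\Lambda\big),\qquad V_0=1,
\end{equation}
on the symmetric Fock space over $L^2(\mathbb R_+,\kk)$. Here $G$ acts in $\h$, $L$ maps $\h$ to $\h\otimes\kk$, and $W$ acts on $\h\otimes\kk$.

Cocycles which are given on Fock space from the outset are studied in \cite{HL,AJL,Fag,LW1}. When no Fock space is given and $\h$ is infinite dimensional, Gaussian processes with bounded generator were characterized in \cite{SSS}, and without stationarity in \cite{JSS}. Weakly continuous Gaussian processes are the subject of \cite[Theorem 5.2]{SS}. That theorem rests on an Assumption {\bf E}, which asks for a core $\D$ of $G$ with $\D\subseteq\D(G^*)$ and three further properties:
\begin{description}
\item[E1.] $\D\subseteq\D(L_j^*)$ for each component $L_j$ of $L$.
\item[E2.] $\N=\mathrm{Span}\{|v\ra\la w|:v,w\in\D\}$ is a core for the generators $\LL$ and $\LL'$ of the Markov semigroups of the process and of its adjoint.
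\item[E3.] $L_j\D\subseteq\D$, and $\sum_j\|GL_jv\|^2<\infty$ for $v\in\D$.
\end{description}
In the commutative case Tsirelson \cite{Tsi} proved, with no domain assumption, that a Brownian motion in the unitary group generates a Fock noise. It is therefore natural to ask how much of {\bf E} is needed. We answer this question as follows.

First, {\bf E3}, the inclusion $\D\subseteq\D(G^*)$ and the condition on $\LL'$ can all be dropped. The Gaussian condition is needed only on $\D$. This matters, since on all of $\h$ it forces $G$ to be bounded (Proposition \ref{bounded}). The conditions which remain are necessary as well as sufficient, and there is a parallel statement with conservation terms, a case left open in \cite{SS} (Theorem \ref{main}).

Secondly, the core condition on $\LL$ is not a consequence of the other hypotheses. We give an explicit Gaussian process which satisfies all of them and whose noise is not Fock (Theorem \ref{clock}). Another example shows that it does not help to impose the Gaussian condition in a dense invariant set of states (Theorem \ref{cycle}).

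Thirdly, this phenomenon is universal. Every contraction cocycle has an adapted unitary dilation over a larger noise. Consequently every formally unitary equation \eqref{hp} with $W=1$ is realized by a Gaussian unitary process, after a trivial summand is added to $\h$. The coefficients determine the process exactly when the equation has a unitary solution on Fock space (Theorem \ref{exist}).

Several tools come from earlier work. The partition sums of Section 4 are a form of the logarithm in \cite{Arv,HKK}, and Proposition \ref{core} adapts the non-explosion criterion of \cite{Dav,CF}. Our $W$ is the analogue of the feedthrough operator of \cite{Wei}. Section 6 combines the defect operators of Sz.-Nagy with the inductive limits of \cite{BM}. The return of a system after explosion is the mechanism behind the non-standard semigroups of Holevo and of \cite{SHW}, and non-Fock noises built from random sets are due to Tsirelson (see \cite{Lie}). Skeide \cite{Ske} dilates spatial Markov semigroups by unitary cocycles, but does not show these to be adapted.

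\section{Notation and Preliminaries}

Inner products are anti-linear in the first variable, and $\h$ is separable with orthonormal basis $\{e_m\}$. The entries $A(u,v)\in\B(\HH)$ of $A\in\B(\h\otimes\HH)$ are given by $\la\xi,A(u,v)\zeta\ra=\la u\otimes\xi,A\,v\otimes\zeta\ra$. We put $A^{(0)}=A$ and $A^{(1)}=A^*$. For $L$ and $W$ as in \eqref{hp} and $c,d\in\kk$, define
\[
\la u,L_dv\ra=\la u\otimes d,Lv\ra,\qquad \la u,W_{d,c}v\ra=\la u\otimes d,W(v\otimes c)\ra .
\]
We use the following fact without comment. If the difference quotients of a $C_0$-semigroup at a vector $v$ converge weakly along some sequence $t\to0$, then $v$ is in the domain of the generator and the limit is its image. This is seen by testing against the domain of the adjoint.

A \emph{noise} is a family of Hilbert spaces $\HH_t$, $t>0$, with associative unitary identifications $\HH_s\otimes\HH_t=\HH_{s+t}$ and unit vectors satisfying $\Omega_s\otimes\Omega_t=\Omega_{s+t}$. For a bounded interval $I\subset\mathbb R_+$ let $\HH_I$ be a copy of $\HH_{|I|}$. Tensoring with the vectors $\Omega_t$ embeds all the $\HH_I$ in one space $\HH$, with vacuum $\Omega$. Each $\HH_I$ is also a tensor factor of $\HH$, and $P_I$ is the projection onto the vectors which are vacuum on $I$. We write $v\Omega$ for $v\otimes\Omega$.

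A \emph{cocycle} over the noise is a family of contractions $V_I=V_{s,t}$ on $\h\otimes\HH_I$, $I=(s,t)$, such that $V_I$ is the copy of $V_{|I|}:=V_{0,|I|}$ and $V_{r,s}V_{s,t}=V_{r,t}$. Its compression to a subnoise is again a cocycle, and $V^*$ is a cocycle over the time reversed noise.

\subsection{Symmetric Fock Space and Quantum Stochastic Calculus}

The \emph{Fock noise} $\Gamma(\kk)$ is the symmetric Fock space over $L^2(\mathbb R_+,\kk)$, with exponential vectors $\e(f)$ and $\Omega=\e(0)$. For $c\in\kk$ and $y\in\h\otimes\kk$ we write $c_t$ and $y_t$ for the one-particle vectors $c\otimes1_{(0,t)}$ and $y\otimes1_{(0,t)}$. A cocycle $V$ over $\Gamma(\kk)$ has semigroups $P^{d,c}$ on $\h$ and contractions $W(t)$ on $\h\otimes\kk$, given by
\[
\la u,P^{d,c}_tv\ra=\la u\otimes\e(d_t),V_t\,v\otimes\e(c_t)\ra,\qquad \la y',W(t)y\ra=t^{-1}\la y'_t,V_ty_t\ra .
\]
All the $P^{d,c}$ are strongly continuous if $P^{0,0}$ is. Since $\e(c_t)=\Omega+c_t+O(t)$, we have in norm
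\begin{equation}\label{second}
P_t^{d,c}=P_t^{d,0}+P_t^{0,c}-P_t^{0,0}+t\,W(t)_{d,c}+O(t^{3/2}).
\end{equation}

We call $(G,L,W)$ a \emph{coefficient system} on $\D$ if the following hold:
\begin{itemize}
\item $G$ generates a contraction semigroup on $\h$, and $\D$ is a core of $G$;
\item $L:\D\to\h\otimes\kk$ satisfies $\|Lv\|^2\le-2\re\la v,Gv\ra$, with $\kk$ separable;
\item $W$ is an isometry, and $W(\D\otimes E_j)\subseteq\D(L^*)$ for all vectors $E_j$ of some orthonormal basis of $\kk$.
\end{itemize}
For $W=1$ the last condition is {\bf E1}, with $L_j=L_{E_j}$. The system is \emph{formally unitary} if $W$ is unitary and equality holds in the second condition.

Equation \eqref{hp} is understood on the vectors $v\otimes\e(f)$, where $v\in\D$ and $f$ is a step function with values in $\kk_0=\mathrm{Span}\{E_j\}$. By the semigroup decomposition \cite{LW1,LW2}, a strongly continuous cocycle solves it exactly when, for $c,d\in\kk_0$, the generator of $P^{d,c}$ acts on $\D$ by
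\begin{equation}\label{gen}
v\longmapsto Gv+L_dv-L^*W(v\otimes c)+W_{d,c}v .
\end{equation}

\begin{thm}[Mohari \cite{Moh}, Fagnola \cite{Fag}; see also {\cite[Section 1]{LW2}}]\label{MF}
For every coefficient system, \eqref{hp} has exactly one contractive solution $V$, and $V$ is a strongly continuous cocycle. If $\|Lv\|^2=-2\re\la v,Gv\ra$ on $\D$, then $V$ is isometric if and only if it is isometric on $\h\otimes\Omega$.
\end{thm}

A formally unitary equation \emph{explodes} if this solution is not isometric.

\section{Unitary processes with stationary and independent increments}

Let $U_I=U_{s,t}$ be unitaries on $\h\otimes\HH$, let $\Omega\in\HH$ be a unit vector, and put $U_t=U_{0,t}$. Let $\A_I$ be the unital $*$-algebra generated by the entries of the $U_J$ with $J\subseteq I$. We keep the labels of \cite{SS}. As in \cite{SSS}, independence and stationarity refer to arbitrary words in the entries and their adjoints.
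\begin{description}
\item[Assumption A.] We have $U_{r,s}U_{s,t}=U_{r,t}$. For disjoint $I$ and $J$, the algebras $\A_I$ and $\A_J$ commute and the state $\la\Omega,\cdot\,\Omega\ra$ factorizes over them. The expectation of a word is unchanged by a common shift of its intervals.
\item[Assumption B$'$.] $\la\Omega,U_t(u,v)\Omega\ra\to\la u,v\ra$ as $t\to0$, for all $u,v\in\h$.
\item[Assumption $\CD$ (Gaussian condition on $\D$).] For $u_i,v_i\in\D$ and $\epsilon_i\in\{0,1\}$,
\[
\Big\la\Omega,\prod_{i=1}^3(U_t^{(\epsilon_i)}-1)(u_i,v_i)\,\Omega\Big\ra=o(t)\qquad(t\to0).
\]
\item[Assumption D (Minimality).] The set $\mathcal S_0$ of vectors $U_{I_1}(u_1,v_1)\cdots U_{I_n}(u_n,v_n)\Omega$, with disjoint intervals $I_i$, is total in $\HH$.
\item[Assumption D$_0$ (Cyclicity).] $\bigcup_I\A_I\Omega$ is dense in $\HH$.
\end{description}
Clearly {\bf D} implies {\bf D$_0$}. Under {\bf A} and {\bf D$_0$}, the spaces $\HH_I=\overline{\A_I\Omega}$ form a noise, with product $X\Omega\otimes Y\Omega=XY\Omega$, and $U$ is a unitary cocycle over it (compare \cite[Section 5]{SSS}). Conversely, every unitary cocycle satisfies {\bf A}, and its restriction to the subnoise $\overline{\A_I\Omega}$ satisfies {\bf D$_0$}.

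From now on a \emph{process} is a unitary cocycle over a noise which satisfies {\bf B$'$}. Two processes are \emph{equivalent} if they are intertwined by $1\otimes\Xi$ for a unitary $\Xi$ which takes vacuum to vacuum.

\subsection{Expectation Semigroups}

Put $\la u,T_tv\ra=\la u\Omega,U_tv\Omega\ra$ and $Z_t(\rho)=\Tr_\HH[U_t(\rho\otimes|\Omega\ra\la\Omega|)U_t^*]$. These are contraction semigroups on $\h$ and on the trace class $\B_1(\h)$, and $Z_t$ preserves the trace. They are strongly continuous, by {\bf B$'$} and the identity
\begin{equation}\label{vac}
\|(U_t^{(\epsilon)}-1)v\Omega\|^2=2\re\la v,(1-T_t)v\ra .
\end{equation}
Their generators are $G$ and $\LL$. The counterpart of $\LL$ for $U^*$ is $\LL'$.

Assumption {\bf C} of \cite{SS} is $\CD$ with $\D=\h$. The next result explains why we restrict it to a core.

\begin{pro}\label{bounded}
If $\CD$ holds with $\D=\h$, then $G$ is bounded.
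\end{pro}
\begin{proof}
Let $X_t=2-U_t-U_t^*\ge0$. The forms $t^{-1}\la\Omega,\prod_{i=1}^3X_t(u_i,v_i)\Omega\ra$, $0<t\le1$, are pointwise bounded. By the uniform boundedness principle their norms are at most some $M$. For a unit vector $u$, Jensen's inequality gives
\[
\|(1-T_t)u\|^6\le\big(2\re\la u,(1-T_t)u\ra\big)^3\le\la\Omega,X_t(u,u)^3\Omega\ra\le Mt .
\]
Thus $T_t$ is norm continuous.
\end{proof}

We do not assume that $\HH$ is separable, as this is automatic.

\begin{lema}\label{sep}
If a process satisfies {\bf D$_0$}, then $\HH$ is separable.
\end{lema}
\begin{proof}
Let $\HH^r$ be the closure of the set of vectors which are vacuum near $r$. For $J=(a,b)\subseteq(s,t)$,
\[
\|P_JU_{s,t}v\Omega\|^2=\Tr\big[T_{b-a}Z_{t-b}(|v\ra\la v|)T_{b-a}^*\big],
\]
and this tends to $\|v\|^2$ as $J$ shrinks to a point. Suppose $\psi$ is vacuum on a neighbourhood $J_0$ of $r$, and factorize $U_{s,t}$ at the end points of $J_0$. The outer factors commute with $P_J$ for $J\subseteq J_0$, and the middle factor acts on the vacuum. Hence $U_{s,t}\psi\in\h\otimes\HH^r$. The same holds for $U^*$, so $\HH^r=\HH$ by {\bf D$_0$}.

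By \eqref{vac}, $U_J\to1$ strongly as $J$ shrinks to $r$. So $U_{s,t}=U_s^*U_t$ is strongly continuous, and countably many words span $\HH$.
\end{proof}

\section{Construction of noise space}

In this section $U$ is an arbitrary process, $\D$ is any core of $G$, and $\N$ is defined from $\D$ as in {\bf E2}. We write $\|v\|_G^2=\|v\|^2+\|Gv\|^2$.

An \emph{addit} \cite{BLM} is a shift covariant family of vectors $c_I\in\HH_I\ominus\mathbb C\Omega$ with $c_{(r,t)}=c_{(r,s)}+c_{(s,t)}$. The function $t\mapsto\|c_t\|^2$ is additive and non-negative, hence linear. So the addits form a Hilbert space $\K$, with $\la c_I,d_J\ra=|I\cap J|\la c,d\ra$.

Consider the products $c^1_{I_1}\otimes\cdots\otimes c^n_{I_n}$ over disjoint intervals. Passing to a common refinement shows that they have the same inner products as the corresponding vectors of $\Gamma(\K)$, and there they are total. Thus $\Gamma(\K)$ is a subnoise of $\HH$, and the noise is Fock exactly when $\HH=\Gamma(\K)$.

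In \cite{SS} the noise space is constructed under a hypothesis on $\D(\LL)$. No such hypothesis is needed.

\begin{pro}\label{eta}
For $u\in\h$ and $v\in\D(G)$ there is an addit $\eta(u,v)$ such that
\[
U_t(u,v)\Omega=\la u,T_tv\ra\Omega+\eta(u,v)_t+o(\sqrt t).
\]
The vector $\eta(u,v)_I$ lies in the closed span of $\Omega$ and the vectors $U_J(u,v)\Omega$, $J\subseteq I$.
\end{pro}
\begin{proof}
Let $\xi_I=\xi_I(u,v)=(1-P_I)U_I(u,v)\Omega$. Then
\begin{equation}\label{xi}
\sum_m\|\xi_I(e_m,v)\|^2=\|v\|^2-\|T_{|I|}v\|^2\le|I|\,\|v\|_G^2 .
\end{equation}
For a partition $\pi$ of $I=(s,t)$, put $X_\pi=\sum_{J\in\pi}\xi_J$, and let $Q_\pi$ be the projection onto $\bigoplus_{J\in\pi}(\HH_J\ominus\mathbb C\Omega)$. The component of $\xi_I$ belonging to $J=(a,b)$ is $\xi_J(T^*_{a-s}u,T_{t-b}v)$. So \eqref{xi} gives
\begin{equation}\label{Qpi}
\|Q_\pi\xi_I-X_\pi\|\le|I|^{1/2}\omega(|I|),
\end{equation}
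where $\omega(\delta)=\|v\|_G\sup_{r\le\delta}\|T_r^*u-u\|+\|u\|\sup_{r\le\delta}\|T_rv-v\|_G$ tends to $0$ with $\delta$.

If $\pi'$ refines $\pi$, we apply \eqref{Qpi} on each $J\in\pi$ and get
\[
\|Q_{\pi'}X_\pi-X_{\pi'}\|\le|I|^{1/2}\omega(\mathrm{mesh}\,\pi).
\]
Under refinement the projections $Q_{\pi'}$ decrease to a projection $Q$. Hence the net $X_\pi$ is Cauchy. Its limit $\eta_I$ defines an addit, and $\|Q\xi_I-\eta_I\|\le|I|^{1/2}\omega(|I|)$.

Let $g(t)=t^{-1/2}\|\xi_{(0,t)}\|$. Cut $(0,t)$ into intervals of length $\delta$ and one shorter interval. Then \eqref{Qpi} gives $\limsup_{\delta\to0}g(\delta)\le g(t)+\omega(t)$, so $g$ has a limit $\ell$ at $0$. Since $\|X_\pi\|^2=\sum_{J\in\pi}|J|\,g(|J|)^2$, we get $\|\eta\|=\ell$. Thus $\xi_{(0,t)}$ and $Q\xi_{(0,t)}$ both have norm $\ell\sqrt t+o(\sqrt t)$. As $Q$ is a projection, their difference is $o(\sqrt t)$.
\end{proof}

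The \emph{noise space} $\kk\subseteq\K$ is the closed span of the vectors $\eta(u,v)$. We put $Lv=\sum_me_m\otimes\eta(e_m,v)$. By \eqref{xi} and Fatou's lemma,
\[
\kappa(v):=-2\re\la v,Gv\ra-\|Lv\|^2\ge0\qquad(v\in\D(G)).
\]
In particular $L$ is continuous for $\|\cdot\|_G$, and $\kk$ is separable. Let $J_tv$ be the projection of $U_tv\Omega$ onto $\h\otimes\Gamma(\K)$.

\begin{lema}\label{ito}
\begin{description}
\item[(i)] $J_t$ maps $\h$ into $\h\otimes\Gamma(\kk)$, and for $v\in\D(G)$
\begin{equation}\label{J}
J_tv=T_tv\,\Omega+\int_0^t(J_s\otimes1)LT_{t-s}v\;dA^\dagger(s).
\end{equation}
In particular, for $y\in\h\otimes\kk$,
\begin{equation}\label{one}
\la y_t,U_tv\Omega\ra=\int_0^t\la(T_s^*\otimes1)y,LT_{t-s}v\ra\,ds=t\la y,Lv\ra+o(t).
\end{equation}
\item[(ii)] If $\kappa(v)=0$, then $U_tv\Omega=T_tv\Omega+(Lv)_t+o(\sqrt t)$.
\item[(iii)] $\N\subseteq\D(\LL)$ if and only if $\kappa=0$. In that case, on $\N$,
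\begin{equation}\label{lind}
\LL(|v\ra\la w|)=|Gv\ra\la w|+|v\ra\la Gw|+\Tr_\kk|Lv\ra\la Lw| .
\end{equation}
\end{description}
\end{lema}
\begin{proof}
(i) Form the semigroups $P^{d,0}$, $d\in\K$, for the compression of $U$ to $\Gamma(\K)$. By Proposition \ref{eta} the generator of $P^{d,0}$ extends $G+L_d$. For a step function $f$, define $R_s$ by $\la u,R_sv\ra=\la u\otimes\e(f1_{(0,s)}),J_sv\ra$. It is an ordered product of these semigroups. Differentiating $s\mapsto R_sT_{t-s}v$ gives
\[
R_tv=T_tv+\int_0^tR_sL_{f(s)}T_{t-s}v\,ds,
\]
which is \eqref{J} tested against exponential vectors. Induction on the number of particles shows that $J_tv\in\h\otimes\Gamma(\kk)$. The one-particle part of \eqref{J} gives \eqref{one}.

(ii) By \eqref{xi} and \eqref{one}, the remainder has squared norm $t\kappa(v)+o(t)$.

(iii) If $\kappa=0$, then (ii) gives \eqref{lind} as a limit in trace norm, because the remainder is orthogonal to $\h\otimes\Omega$. In any case Proposition \ref{eta} gives \eqref{lind} as a limit in the weak operator topology. So if $|v\ra\la v|\in\D(\LL)$, taking the trace yields $\kappa(v)=0$. This extends from $\D$ to $\D(G)$ by continuity.
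\end{proof}

From now on $P^{d,c}$ and $W(t)$ refer to the compression of $U$ to $\Gamma(\kk)$.

\begin{lema}\label{gauss}
Assumption $\CD$ implies that $W(t)\to1$ weakly as $t\to0$. The converse holds if $\kappa=0$.
\end{lema}
\begin{proof}
By Proposition \ref{eta}, the moment in $\CD$ with $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,0,0)$ equals
\[
t\,\big\la u_2\otimes\eta(v_1,u_1),\,(W(t)-1)\,v_2\otimes\eta(u_3,v_3)\big\ra+o(t).
\]
The vectors which occur here are total in $\h\otimes\kk$. This proves the first claim.

Conversely, if $W(t)\to1$ weakly, then for $y\in\h\otimes\kk$
\[
\|(U_t^{(\epsilon)}-1)y_t\|^2=2t\re\la y,(1-W(t))y\ra=o(t).
\]
By Lemma \ref{ito}(ii) and the identity $U_t^*-1=-U_t^*(U_t-1)$, we get $(U_t^{(\epsilon)}-1)v\Omega=(-1)^\epsilon(Lv)_t+o(\sqrt t)$ for $v\in\D$. So the last two factors in $\CD$ take $\Omega$ to a vector of norm $o(\sqrt t)$. By \eqref{vac}, the adjoint of the first factor takes $\Omega$ to a vector of norm $O(\sqrt t)$.
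\end{proof}

\begin{pro}\label{core}
$\N$ is contained in $\D(\LL)$ and is a core for $\LL$ if and only if every $J_t$ is an isometry. This is the case whenever the noise is Fock.
\end{pro}
\begin{proof}
Suppose $\N$ is a core, so that $\kappa=0$. The maps $\rho\mapsto\Tr_\HH J_t\rho J_t^*$ come from a cocycle, namely the compression of $U$ to $\Gamma(\kk)$, and form a $C_0$-semigroup. By Lemma \ref{ito}(ii) its generator agrees with $\LL$ on $\N$, so it equals $\LL$. Hence the semigroup preserves the trace, and $J_t$ is isometric.

Conversely, let the $J_t$ be isometric. Then \eqref{J} gives $\|v\|^2-\|T_tv\|^2=\int_0^t\|LT_sv\|^2ds$, so $\kappa=0$ and $\N\subseteq\D(\LL)$. Define a positive map $\Phi$ on $\B(\h)$ by
\[
\la v,\Phi(x)v\ra=\int_0^\infty e^{-t}\la LT_tv,(x\otimes1)LT_tv\ra\,dt\qquad(v\in\D(G)).
\]
Let $J_t^{n}v$ be the part of $J_tv$ with at least $n$ particles, and put $x_n=\int_0^\infty e^{-t}(J_t^n)^*J_t^n\,dt$. Then $x_0=1$ and $x_n\to0$ weakly. It\^o's isometry, applied to \eqref{J}, gives $x_{n+1}=\Phi(x_n)$.

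Suppose that $x\in\B(\h)$ annihilates $(1-\LL)\N$. We may take $x$ self-adjoint. By \eqref{lind},
\[
\la v,xv\ra=2\re\la Gv,xv\ra+\la Lv,(x\otimes1)Lv\ra
\]
on $\D$, and hence on $\D(G)$. Replacing $v$ by $T_tv$ and integrating against $e^{-t}$ gives $x=\Phi(x)$. Thus $\pm x\le\|x\|\,x_n$ for all $n$, and $x=0$. So $(1-\LL)\N$ is dense, and $\N$ is a core.

The last assertion holds because $J_tv=U_tv\Omega$ when $\HH=\Gamma(\K)$.
\end{proof}

\section{Hudson-Parthasarathy (HP) Flows and Equivalence}

Let $\D$ be any core of $G$. In place of {\bf E} we consider two conditions.
\begin{description}
\item[E1$'$.] Some weak limit point $W$ of $W(t)$, as $t\to0$, is an isometry with $W(\D\otimes E_j)\subseteq\D(L^*)$ for all vectors $E_j$ of some orthonormal basis of $\kk$.
\item[E2$'$.] $\N$ is contained in $\D(\LL)$ and is a core for $\LL$.
\end{description}
Under $\CD$, Lemma \ref{gauss} shows that {\bf E1$'$} is just {\bf E1}.

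\begin{thm}\label{main}
Assume {\bf A}, {\bf B$'$} and {\bf D}, and let $\D$ be any core of $G$.
\begin{description}
\item[(i)] $U$ is equivalent to a unitary cocycle on Fock space if and only if {\bf E2$'$} holds.
\item[(ii)] $U$ is equivalent to the solution of an HP equation \eqref{hp} on $\D$ if and only if {\bf E1$'$} and {\bf E2$'$} hold. The coefficients are then $G$, $L$ and the weak limit $W$ of $W(t)$.
\item[(iii)] $U$ is equivalent to the solution of an HP equation on $\D$ with $W=1$ if and only if $\CD$, {\bf E1} and {\bf E2$'$} hold.
\end{description}
\end{thm}

The main step needs neither minimality nor {\bf E2$'$}, and will be used again in Section 6.

\begin{pro}\label{compress}
If a process satisfies {\bf E1$'$}, then its compression to $\Gamma(\kk)$ is the contractive solution of \eqref{hp} with coefficients $(G,L,W)$.
\end{pro}
\begin{proof}
Throughout, $t\to0$ along a sequence for which $W(t)\to W$ weakly. Fix $v\in\D$ and $c\in\kk_0$, and put $y=W(v\otimes c)$ and $w=Gv-L^*y$. Let $K$ be the generator of $P^{0,c}$. We claim that $v\in\D(K)$ and $Kv=w$. Given this, \eqref{gen} follows from \eqref{second}, since the generator of $P^{d,0}$ extends $G+L_d$.

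We have $\|P_t^{0,c}\|\le e^{t\|c\|^2/2}$. Take $\lambda>\|c\|^2/2$ and put $x=(\lambda-K)^{-1}(\lambda v-w)$, so that $Kx-w=\lambda(x-v)$. It suffices to show that $x=v$. Consider the vectors
\[
\alpha=x\otimes\e(c_t),\qquad \beta=U_tv\Omega+y_t-t\,(L^*y)\Omega .
\]
The vacuum component of $U_t\alpha-\beta$ is $(1+\lambda t)(x-v)+o(t)$. Therefore
\begin{equation}\label{lower}
\|U_t\alpha-\beta\|^2\ge(1+2\lambda t)\|x-v\|^2+o(t).
\end{equation}

We now compute the left side. Clearly $\|\alpha\|^2=(1+t\|c\|^2)\|x\|^2+o(t)$. By \eqref{one} and $\|y\|=\|v\|\|c\|$, also $\|\beta\|^2=(1+t\|c\|^2)\|v\|^2+o(t)$. For the cross term we use the estimate
\[
\Big|\la y_t,U_tx\Omega\ra-\int_0^t\la L^*y,T_{t-s}x\ra ds\Big|^2\le\big(\|x\|^2-\|T_tx\|^2\big)\int_0^t\|(T_s^*\otimes1)y-y\|^2ds .
\]
It follows from \eqref{one} for vectors of $\D(G)$, and holds for every vector of $\h$ by continuity. The integral on the right is $o(t)$.

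The other factor is the squared norm of the non-vacuum part of $U_tx\Omega$. This part differs by $O(\sqrt t)$ from the non-vacuum part of $U_t\alpha$. The latter has squared norm $\|\alpha\|^2-\|P_t^{0,c}x\|^2$, which is $O(t)$ because $x\in\D(K)$. Hence $\la y_t,U_tx\Omega\ra=t\la L^*y,x\ra+o(t)$, and
\[
\la y_t,U_t\alpha\ra=t\la L^*y,x\ra+t\la y,W(x\otimes c)\ra+o(t).
\]
Since $W$ and $U_t$ are isometries, it follows that $\la\beta,U_t\alpha\ra=(1+t\|c\|^2)\la v,x\ra+o(t)$. Altogether
\[
\|U_t\alpha-\beta\|^2=(1+t\|c\|^2)\|x-v\|^2+o(t).
\]
As $2\lambda>\|c\|^2$, comparison with \eqref{lower} gives $x=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Under {\bf E2$'$}, Proposition \ref{core} and Lemma \ref{ito}(i) give $U_I(u,v)\Omega\in\Gamma(\kk)$ for all $I,u,v$. So $\mathcal S_0\subseteq\Gamma(\kk)$, and $\HH=\Gamma(\kk)$ by {\bf D}. Conversely, if $U$ is a cocycle on Fock space, then by {\bf D} its noise $\overline{\A_I\Omega}$ is the whole Fock noise. Proposition \ref{core} gives {\bf E2$'$}.

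(ii) If {\bf E1$'$} and {\bf E2$'$} hold, then $\HH=\Gamma(\kk)$, and Proposition \ref{compress} applies to $U$ itself. Conversely, let $U$ solve \eqref{hp} over $\Gamma(\kk')$ with coefficients $(G',L',W')$. By (i), {\bf E2$'$} holds and $\Gamma(\kk')=\HH=\Gamma(\kk)$, so that $\kk'=\K=\kk$. Comparing the generators of $P^{0,0}$ and $P^{d,0}$ gives $G'=G$ and $L'=L$ on $\D$. By \eqref{second} and \eqref{gen}, $W(t)\to W'$ weakly. Thus {\bf E1$'$} holds.

(iii) This follows from (ii) and Lemma \ref{gauss}, since {\bf E2$'$} implies $\kappa=0$.
\end{proof}

\section{Gaussian processes outside Fock space}

\subsection{Realization of explosive HP equations}

\begin{lema}\label{step}
Let $V$ be a cocycle on $\h$ over a noise $\HH$. There are a noise $\HH'\supseteq\HH$ and a cocycle $V'$ on $\h'=\h\oplus\mathbb Ce$ over $\HH'$, such that $V'_I$ is isometric on $\h'\otimes\HH_I$ and its compression to this space is $V_I\oplus1$.
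\end{lema}
\begin{proof}
Let $\Delta_I=(1-V_I^*V_I)^{1/2}$, let $\mathcal R_I$ be the closure of its range, and put $\mathcal S_I=\HH_I\oplus\mathcal R_I$. Let $I$ and $J$ be adjacent intervals, with $I$ on the left. For $\psi\in\h\otimes\HH_{I\cup J}$ we have $\|\Delta_{I\cup J}\psi\|^2=\|\Delta_IV_J\psi\|^2+\|\Delta_J\psi\|^2$. Hence the assignment
\begin{equation}\label{defect}
\Delta_{I\cup J}\psi\longmapsto\Delta_IV_J\psi+\Delta_J\psi\ \in\ (\mathcal R_I\otimes\HH_J)\oplus(\HH_I\otimes\mathcal R_J),
\end{equation}
together with $\HH_{I\cup J}=\HH_I\otimes\HH_J$, defines an isometry $\mathcal S_{I\cup J}\to\mathcal S_I\otimes\mathcal S_J$.

These isometries are coassociative. Indeed, both ways of splitting into three intervals $I,J,J'$ send $\Delta\psi$ to $\Delta_IV_JV_{J'}\psi+\Delta_JV_{J'}\psi+\Delta_{J'}\psi$. Let $\HH'_I$ be the inductive limit of the spaces $\bigotimes_{J\in\pi}\mathcal S_J$ over the partitions $\pi$ of $I$. As in \cite{BM}, these spaces form a noise. It contains $\mathcal S_I$, the two sides of \eqref{defect} are equal in it, and $\HH$ is a subnoise.

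For $\psi\in\h\otimes\HH_I$ and $\xi\in\HH_I$ put
\[
V'_I(\psi+e\otimes\xi)=V_I\psi+e\otimes(\xi+\Delta_I\psi),
\]
and let $V'_I=0$ on $\h'\otimes(\HH'_I\ominus\HH_I)$. The isometry and compression properties are clear. The identity $V'_IV'_J=V'_{I\cup J}$ holds on $\h'\otimes\HH_{I\cup J}$ by \eqref{defect}. Both of its sides vanish on the orthogonal complement.
\end{proof}

\begin{pro}\label{dilate}
Let $V$ be a cocycle on $\h$ over a noise $\HH$. There is a unitary cocycle on $\h\oplus\ell^2$, over a larger noise, whose compression to $\HH$ is $V\oplus1$.
\end{pro}
\begin{proof}
Apply Lemma \ref{step} alternately to the current cocycle and to its adjoint, the latter over the time reversed noise. This gives increasing spaces $\h_n=\h\oplus\mathbb C^n$, increasing noises $\HH^n$, and cocycles $V^n$, each of which is a compression of the next. Moreover $V^n_I$ is isometric on $\h_n\otimes\HH_I^{n-1}$ for odd $n$, and its adjoint is isometric there for even $n$.

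The spaces $\HH_I^\infty=\overline{\bigcup_n\HH_I^n}$ form a noise. There is a unique contraction $U_I$ on $(\h\oplus\ell^2)\otimes\HH^\infty_I$ whose compressions are the $V_I^n$. It is their strong limit, so $U$ is a cocycle. If $\psi\in\h_n\otimes\HH_I^n$, then $\|U_I\psi\|\ge\|V_I^m\psi\|=\|\psi\|$ for odd $m>n$. Thus $U_I$ is isometric, and in the same way so is $U_I^*$.
\end{proof}

\begin{thm}\label{exist}
Let $(G,L,1)$ be a formally unitary coefficient system on $\D$, normalized so that $L_d\ne0$ for $d\ne0$. Let $V$ be the contractive solution of \eqref{hp}. Consider the processes on $\h\oplus\ell^2$ which satisfy {\bf D$_0$}, are Gaussian on $\D\oplus\ell^2$, and have coefficients $G\oplus0$ and $L\oplus0$.
\begin{description}
\item[(i)] Such a process always exists, on a separable space.
\item[(ii)] If $V$ is unitary, every such process is equivalent to $V\oplus1$.
\item[(iii)] If $V$ is not unitary, there are infinitely many inequivalent such processes.
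\item[(iv)] If the equation explodes, none of them has a Fock noise.
\end{description}
\end{thm}
\begin{proof}
Write $\hat G=G\oplus0$, $\hat L=L\oplus0$ and $\hat V=V\oplus1$. Then $\hat V$ is the contractive solution for $(\hat G,\hat L,1)$.

(i) Let $U$ be the dilation of $V$ given by Proposition \ref{dilate}. Its vacuum semigroup is that of $\hat V$, namely $e^{t\hat G}$, so $U$ is a process. Let $L^U$ be its operator from Section 4. The given space $\kk$ consists of addits of the larger noise. By \eqref{gen}, the component of $L^Uv$ in $(\h\oplus\ell^2)\otimes\kk$ is $\hat Lv$, for $v\in\D\oplus\ell^2$. On the other hand,
\[
\|L^Uv\|^2\le-2\re\la v,\hat Gv\ra=\|\hat Lv\|^2 .
\]
So $L^U=\hat L$ and $\kappa=0$, and by the normalization the noise space of $U$ is $\kk$. By \eqref{second} and \eqref{gen}, $W(t)\to1$ weakly. Thus $U$ is Gaussian by Lemma \ref{gauss}. Finally restrict $U$ to the cyclic subnoise. This subnoise contains $\Gamma(\kk)$ by Proposition \ref{eta}, and it is separable by Lemma \ref{sep}.

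(ii) and (iv). By Lemma \ref{gauss}, Proposition \ref{compress} and Theorem \ref{MF}, the compression of any such process to $\Gamma(\kk)$ is $\hat V$. If $V$ is unitary, then $(\h\oplus\ell^2)\otimes\Gamma(\kk)$ reduces the process, and {\bf D$_0$} gives $\HH=\Gamma(\kk)$. If the equation explodes, then some $J_t=\hat V_t(\cdot\otimes\Omega)$ is not isometric. The noise is then not Fock, by Proposition \ref{core}.

(iii) Let $f_1,f_2,\dots$ be the basis of $\ell^2$ added in Proposition \ref{dilate}. Suppose $V$ is not isometric. For $\psi\in\h\otimes\Gamma_I(\kk)$ our construction gives $U_I\psi=V_I\psi+f_1\otimes\Delta_I\psi$, and the last term is not always zero. Conjugating $U$ by the transposition of $f_1$ and $f_n$ gives a process with the same coefficients, in which $f_n$ replaces $f_1$. An equivalence preserves the vectors $\eta(u,v)$, so it is the identity on $\Gamma(\kk)$. These processes are therefore pairwise inequivalent. If $V$ is not co-isometric, begin the alternation with the adjoint and argue in the same way with $U^*$.
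\end{proof}

\subsection{A counterexample under the minimality assumption}

The processes of Theorem \ref{exist} are only known to satisfy {\bf D$_0$}. The next one satisfies {\bf D}.

\begin{thm}\label{clock}
There is a process with one dimensional noise space, and a common core $\D$ of $G$ and $G^*$, with the following properties. Assumptions {\bf A}, {\bf B$'$}, $\CD$, {\bf D}, {\bf E1} and {\bf E3} hold, $\N\subseteq\D(\LL)$, and $\N$ is a core for $\LL'$. But the noise is not Fock, and the HP equation with the coefficients of the process has no unitary solution.
\end{thm}

In the construction a clock runs down to zero while the time interval is read from right to left. It displaces a Bose field by a function which fails to be square integrable at the moment the clock stops. That moment is recorded in the noise.

\begin{proof}
\emph{The noise.} For a real measurable function $f$ on $I$, let $\F_I[f]$ be the Hilbert space spanned by vectors $\varepsilon(g)$, $g\in f+L^2(I,\mathbb R)$, with
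\[
\la\varepsilon(g),\varepsilon(g')\ra=e^{-\|g-g'\|^2/2}.
\]
Then $\F_I[0]$ is the Fock space over $L^2(I)$, and $\varepsilon(g)$ is the normalized exponential vector. For every real measurable $\phi$, the map $S(\phi)\varepsilon(g)=\varepsilon(g+\phi)$ is a unitary from $\F_I[f]$ onto $\F_I[f+\phi]$.

Put $\alpha_\tau(r)=(r-\tau)^{-1/2}$ for $r>\tau$ and $\alpha_\tau(r)=0$ otherwise. Let $\Sigma_I$ be the space of finite subsets $\sigma$ of $I$, with Lebesgue measure on each simplex and mass one at $\emptyset$. With $\alpha_\sigma=\sum_{\tau\in\sigma}\alpha_\tau$, define
\[
\HH_I=\int_{\Sigma_I}^\oplus\F_I[\alpha_\sigma]\,d\sigma ,
\]
where the field is trivialized by the unitaries $S(\alpha_\sigma)$. The function $\alpha_\tau$ is square integrable on bounded intervals away from $\tau$. So restricting $\sigma$ and $g$ to the two parts of a divided interval makes $\HH$ a noise. Its vacuum is $\varepsilon(0)$ in the fibre over $\emptyset$.

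\emph{The process.} Let $X$ be the disjoint union of $(0,\infty)$ and atoms $[0],[1],\dots$ of mass one. Put $\h=L^2(X)=L^2(0,\infty)\oplus\ell^2$. For $I=(s,t)$ define a map $\Psi_I$ of $X\times\Sigma_I$, almost everywhere, by
\[
\Psi_I(x,\sigma)=\begin{cases}
(x-|I|,\ \sigma)& x>|I|,\\
\big([\#(\sigma\cap(s,t-x))],\ \sigma\cup\{t-x\}\big)&0<x<|I|,\\
([n+\#\sigma],\ \sigma)&x=[n].
\end{cases}
\]
A point $([m],\sigma')$ comes from the third case if $m\ge\#\sigma'$. Otherwise it comes from the second case, with $t-x$ the $(m+1)$-th smallest point of $\sigma'$. So $\Psi_I$ is a measure preserving bijection.

Put $\phi_x=\alpha_{t-x}|_I$ for $x\in(0,\infty)$, and $\phi_{[n]}=0$. In the first case above, $\phi_x\in L^2(I)$. Hence
\[
(U_I\psi)(\Psi_I(x,\sigma))=S(\phi_x)\psi(x,\sigma)
\]
defines a unitary on $\h\otimes\HH_I$. Applying first $U_{s,t}$ and then $U_{r,s}$, a running clock has the same stopping moment $t-x$ in both steps. The displacements add up, and so do the counts of points of $\sigma$. Thus $U_{r,s}U_{s,t}=U_{r,t}$.

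\emph{The coefficients.} On $\ell^2$ we have $T_t=1$, and on $L^2(0,\infty)$
\[
(T_tv)(x)=\Big(\frac{x}{x+t}\Big)^{1/2}v(x+t).
\]
So {\bf B$'$} holds. Let $\D=C_c^\infty(0,\infty)\oplus\ell^2$. On the first summand, $Gv=v'-v/2x$ and $G^*v=-v'-v/2x$. A function orthogonal to $(1-G)\D$ is a multiple of $x^{-1/2}e^{-x}$, and one orthogonal to $(1-G^*)\D$ is a multiple of $x^{1/2}e^{x}$. Neither is square integrable, so $\D$ is a core of both operators.

For $v\in C_c^\infty(0,\infty)$ and small $t$ only the first case of $\Psi_{(0,t)}$ occurs, and uniformly on the support of $v$
\[
\varepsilon(\phi_x)=\Omega+x^{-1/2}1_{(0,t)}+O(t).
\]
It follows that $\kk=\mathbb C$, that $\Gamma(\kk)$ is the fibre over $\emptyset$, and that $L=x^{-1/2}\oplus0$. Thus {\bf E1} and {\bf E3} hold. Integration by parts gives $\kappa=0$, so $\N\subseteq\D(\LL)$.

On $v\otimes t^{-1/2}1_{(0,t)}$, the operator $U_t$ acts by a translation through $t$ and by Weyl operators with $\|\phi_x\|=O(\sqrt t)$. Such a Weyl operator moves a one-particle unit vector by $O(\sqrt t)$. On $\ell^2\otimes\Gamma(\kk)$, $U_t$ is the identity. Hence $W(t)\to1$ weakly, and $\CD$ holds by Lemma \ref{gauss}.

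Since $\Psi_I$ never removes a point of $\sigma$, the operator $U_t^*$ maps $\h\otimes\Omega$ into $\h\otimes\Gamma(\kk)$. By Proposition \ref{core} for the time reversed process, $\N$ is a core for $\LL'$. On the other hand $J_tv=0$ if $v$ is supported in $(0,t)$. So the noise is not Fock, by Proposition \ref{core}. The contractive solution of the HP equation is not isometric, by Proposition \ref{compress}.

\emph{Minimality.} Let $\mathcal K_I$ be the closed span of the vectors of $\mathcal S_0$ whose intervals lie in $I$. These spaces are stable under tensor products over adjacent intervals. They contain $\F_I[0]$ by Proposition \ref{eta}. For $J=(a,b)\subseteq I$ and $v\in L^2(0,\infty)$, the vector $U_J(1_{[0]},v)\Omega$ is the section
\[
\{\tau\}\longmapsto v(b-\tau)\,\varepsilon(\alpha_\tau|_J)\qquad(\tau\in J).
\]
Tensor these sections with vectors $\varepsilon(g)$ on the rest of $I$, and let $\zeta$ be a section over the one-point sets which is orthogonal to all the resulting vectors. Then for almost every $\tau$ we have $\zeta(\tau)\perp\varepsilon(g+1_J\alpha_\tau)$, for all rational intervals $J\ni\tau$ in $I$ and all rational step functions $g$ vanishing on $J$. The functions $g+1_J\alpha_\tau$ are dense in $\alpha_\tau+L^2(I,\mathbb R)$, so $\zeta=0$.

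Thus $\mathcal K_I$ contains all sections supported by sets with at most one point. Tensor products of such sections, over partitions of $I$, are total in $\HH_I$. This proves {\bf D}.
\end{proof}

\subsection{A counterexample which is Gaussian in a dense set of states}

The process just constructed has jumps which $\CD$ does not detect, since every point of $\sigma$ shifts $\ell^2$. One might hope that a Gaussian condition in more states than the vacuum would force the noise to be Fock. This is false, even for self-adjoint $G$.

Let $\h=\kk=\ell^2(\mathbb Z)$, and let $\D$ be the space of finitely supported vectors. With $\lambda_j=1+j^2$, put
\begin{equation}\label{birth}
Ge_j=-\tfrac12\lambda_je_j,\qquad Le_j=\lambda_j^{1/2}\,e_{j+1}\otimes E_j .
\end{equation}
These coefficients satisfy {\bf E1} and {\bf E3}. For a process on $\h$, let $\A^0$ be the unital $*$-algebra generated by the entries $U_I(u,v)$ with $u,v\in\D$.

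\begin{thm}\label{cycle}
There is a process on $\h$ with coefficients \eqref{birth} which satisfies {\bf D$_0$}, whose noise is not Fock, and for which
\begin{equation}\label{strong}
\Big\la\zeta,\prod_{i=1}^3(U_I^{(\epsilon_i)}-1)(u_i,v_i)\,\xi\Big\ra=O(|I|^{3/2})
\end{equation}
for all $\xi,\zeta\in\A^0\Omega$, $u_i,v_i\in\D$ and $\epsilon_i\in\{0,1\}$, uniformly in the position of $I$.
\end{thm}
\begin{proof}
Let $p_N$ be the projection onto the span of the $e_j$ with $|j|\le N$. Let $V^N$ be the unitary HP flow on $p_N\h\otimes\Gamma(\kk)$ with $W=1$ and the bounded coefficients \eqref{birth}, where $e_{N+1}$ is read as $e_{-N}$. For $u,v\in\D$, the sequence $(V_I^N(u,v))_N$ defines an operator $U_I(u,v)$ on an ultrapower of $\Gamma(\kk)$. Let $\HH$ be the cyclic subspace which these operators and their adjoints generate from the vacuum.

The $U_I(u,v)$ are the entries of contractions $U_I$ on $\h\otimes\HH$. Independence and stationarity are inherited from the $V^N$, and the vacuum semigroup is $e^{tG}$. A word vector $\xi$ is represented by the sequence $(\xi^N)$ of the same words in the $V^N$. Below, $N$ is always large enough for the vectors of $\D$ in question.

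\emph{Step 1: a uniform tail bound.} Let $Z^N$ be the Markov semigroup of $V^N$, which is also that of its adjoint. The diagonal of $Z_t^N(\rho)$ evolves as the Markov chain on the cycle which jumps from $j$ to $j+1$ at rate $\lambda_j$. Put $\theta_M=\sum_{|j|>M}\lambda_j^{-1}$. For every state $\rho$ and $M'<M$,
\begin{equation}\label{tail}
\Tr\big[(1-p_M)Z^N_t(\rho)\big]\le t^{-1}\theta_{M'}+\lambda_{M'}\theta_M .
\end{equation}
Indeed, by Markov's inequality the first term bounds the probability that the chain stays outside $[-M',M']$ up to time $t$. Otherwise a chain which is outside $[-M,M]$ at time $t$ is on an excursion from $M'$. Such excursions start with intensity at most $\lambda_{M'}$, and each spends mean time at most $\theta_M$ outside $[-M,M]$. Hence the left side of \eqref{tail} tends to $0$ as $M\to\infty$, uniformly in $N$, in $\rho$, and in $t$ bounded away from $0$.

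\emph{Step 2: unitarity and evolution.} Call a bounded sequence $(\psi^N)$ \emph{tight} if $\sup_N\|(1-p_M)\psi^N\|\to0$ as $M\to\infty$. Call it \emph{regular} if, for every $r$, $\sup_N\|(1-P_J)\psi^N\|\to0$ as the neighbourhood $J$ of $r$ shrinks to $r$. We claim that if $(\xi^N)$ is regular and $v\in\D$, then $V^N_{s,t}(v\otimes\xi^N)$ is tight and regular.

Regularity at $r\notin[s,t]$ is clear, so let $r\in[s,t]$. With an arbitrarily small error we may assume that all the $\xi^N$ are vacuum on a fixed neighbourhood of $r$. Put $\psi_b^N=V^N_{b,t}(v\otimes\xi^N)$. If $r<t$ and $b\ge r$ is close to $r$, the reduced state of $\psi_b^N$ on $\h$ has the form $Z^N_\delta(\rho)$, with $\delta$ bounded below. By Step 1 these vectors are tight, uniformly in $b$. Taking $b=r=s$ proves the tightness in the claim.

For regularity write $J\cap(s,t)=(a,b)$. If $r=t$, then $b=t$ and $\psi_b^N=v\otimes\xi^N$ is again tight. The vector $\psi_b^N$ is vacuum on $J$. By \eqref{vac} and tightness, $\|(V^N_{a,b}-1)\psi_b^N\|\to0$ uniformly in $N$ as $J$ shrinks. The remaining factor $V^N_{s,a}$ commutes with $P_J$, and the claim follows. By time reversal it also holds for the adjoints.

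By induction every word vector is regular. Consider the identities which express the unitarity of $V_I^N$ and $V^N_{r,s}V^N_{s,t}=V^N_{r,t}$ in terms of entries, applied to a word vector. By tightness, the sums over the intermediate index converge uniformly in $N$. So these identities pass to $U$. Thus $U$ is a process, and it satisfies {\bf D$_0$}.

\emph{Step 3: the noise.} By \eqref{J} and \eqref{vac}, for $v\in\D$ we have $V_t^Nv\Omega=T_tv\Omega+(Lv)_t+O(t)$, uniformly in $N$. So the operator of Section 4 for $U$ is the $L$ of \eqref{birth}. By \eqref{J}, $\|J_te_0\|^2$ is the probability that the birth process with rates $\lambda_0,\lambda_1,\dots$ makes only finitely many jumps before time $t$. This is less than $1$, because $\sum\lambda_j^{-1}<\infty$. The noise is not Fock, by Proposition \ref{core}.

\emph{Step 4: the moment bound.} Let $\nabla_{j,r}$ be the annihilation density, so that $\nabla_{j,r}\e(f)=\la E_j,f(r)\ra\,\e(f)$. Differentiating the matrix elements of $V^N$ between exponential vectors gives
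\[
[\nabla_{j,r},V^N_{a,b}]=1_{(a,b)}(r)\,V^N_{a,r}L^N_jV^N_{r,b}.
\]
This commutator has norm at most $\lambda_j^{1/2}$, and so does the commutator with $(V^N_{a,b})^*$. Hence, for each $j$ and each word, $\|\nabla_{j,r}\xi^N\|$ is bounded uniformly in $r$, in $N$ and in the intervals of the word.

Fix $v\in\D$ and $I=(s,t)$ with $|I|\le1$. Let $j$ and $j'$ range over the finitely many indices with $L_jv\neq0$ or $L_j^*v\ne0$. The HP equation reads
\[
(V_I^N-1)(v\otimes\xi)=\nabla^*x-\sum_j\int_IV^N_{s,r}(L_j^*v\otimes\nabla_{j,r}\xi)\,dr+\int_IV^N_{s,r}(Gv\otimes\xi)\,dr ,
\]
where $\nabla^*x$ is the Hitsuda-Skorohod integral of $x_{j,r}=1_I(r)V^N_{s,r}(L_jv\otimes\xi)$. The Skorohod isometry \cite{Lin} gives
\[
\|\nabla^*x\|^2\le\sum_j\int_I\|x_{j,r}\|^2dr+\sum_{j,j'}\int_I\!\int_I\|\nabla_{j',r'}x_{j,r}\|^2dr'dr .
\]
With the commutator bound, we obtain a constant $C$ depending only on $v$ such that
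\begin{equation}\label{est}
\|(V_I^N-1)(v\otimes\xi)\|^2\le C|I|\Big(\|\xi\|^2+\sum_j\int_I\|\nabla_{j,r}\xi\|^2dr\Big).
\end{equation}
This is obtained first on the span of exponential vectors, and extends by density to all $\xi$ for which the right side is finite. The left side is unchanged if $V_I^N$ is replaced by its adjoint.

By \eqref{est}, one factor of \eqref{strong} takes a word vector to a vector $\xi'$ of norm $O(|I|^{1/2})$. Since $\xi'$ is a difference of two word vectors, $\|\nabla_{j,r}\xi'\|$ is bounded. Applying \eqref{est} to $\xi'$, we see that two factors give a vector of norm $O(|I|)$. Moving the remaining factor onto $\zeta$ proves \eqref{strong} for $V^N$, with a constant independent of $N$. It therefore holds for $U$.
\end{proof}

\begin{rmrk}
Under {\bf D}, the two halves of {\bf E2} play different roles. The core condition on $\LL$ makes the noise Fock. It then implies the core condition on $\LL'$ for every core of $G^*$, by Proposition \ref{core}. Theorem \ref{clock} shows that the reverse implication fails.
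\end{rmrk}

\begin{rmrk}
We have not settled whether the summand $\ell^2$ in Theorem \ref{exist} can always be omitted. Theorem \ref{cycle} shows that it can be omitted for the coefficients \eqref{birth}. We also do not know whether \eqref{strong} can be combined with {\bf D}, rather than {\bf D$_0$}, in a process whose noise is not Fock.
\end{rmrk}

\end{document}
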